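# Non-Azumaya maximal orders: the general existence theorem and the sharp dimension bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antieau and Chan showed that an unramified central simple algebra of degree at least 2, over a Japanese scheme with a regular point of codimension at least 3, contains a non-Azumaya maximal order. They asked whether in dimension 3 it can happen that *every* maximal order is non-Azumaya. We remove the regularity and ramification hypotheses from their theorem and obtain infinitely many non-isomorphic, non-flat maximal orders. We answer their question with a quaternion algebra on a complex abelian threefold. More generally, for every $n\ge2$, the least dimension of a smooth quasi-projective variety in characteristic zero carrying an unramified division algebra of degree $n$ with no Azumaya maximal order is exactly $n+1$.

## 1. Introduction

Let $X$ be an integral noetherian scheme with function field $K$, and let $A$ be a central simple $K$-algebra. An *order* in $A$ is a coherent $\mathcal O_X$-subalgebra of $A$ with generic stalk $A$. We call $A$ *unramified* if its class comes from some $\alpha\in\operatorname{Br}(X)$.

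If $X$ is regular, then $\operatorname{Br}(X)\to\operatorname{Br}(K)$ is injective and Azumaya orders are maximal. In that case $A$ has an Azumaya maximal order if and only if $\alpha$ is represented by an Azumaya algebra of degree $\deg A$. Equivalently, there is an $\alpha$-twisted vector bundle of rank $\deg A$.

### Previous results

* Auslander and Goldman [AG2] proved that if $X$ is regular of dimension at most 2, every maximal order in an unramified algebra is Azumaya.
* Antieau and Chan [AC] proved that if $X$ is Japanese and has a regular point of codimension at least 3, every unramified $A$ of degree at least 2 has *some* non-Azumaya maximal order.
* Antieau and Williams constructed unramified division algebras in which *no* maximal order is Azumaya, on smooth complex varieties. Their examples have degree 2 in dimension 6 [AW1], and prime degree $p$ in dimension $2p+2$ [AW2]. See also [EKW].

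Dimensions 3, 4 and 5 are left open in [AW1], and the three-dimensional question is raised again in [AC]. Composite degrees are left open in [AW2]. To my knowledge these bounds have not been improved.

### New results

**Theorem A.** *Let $X$ be an integral noetherian scheme with finite normalization, and let $x\in X$ be any point of codimension at least 3. Let $A$ be any central simple $K$-algebra of degree at least 2. Then $A$ contains infinitely many maximal orders whose stalks at $x$ are non-free and pairwise non-isomorphic as $\mathcal O_{X,x}$-modules.*

This contains the theorem of [AC], since Japanese schemes have finite normalization and Azumaya algebras are locally free. The point $x$ may be singular and $A$ may be ramified.

None of the remaining hypotheses can be dropped. A maximal order contains the normalization of $\mathcal O_X$, so none exists unless the normalization is finite, and there is only one when $A=K$. At a regular point of codimension at most 2, maximal orders are reflexive and hence free.

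The next theorem determines when all maximal orders can be non-Azumaya.

**Theorem B.** *Let $n\geq 2$.*

1. *Let $X$ be a regular integral noetherian scheme over an infinite field, with an ample line bundle. If $\dim X\le n$, every unramified algebra of degree $n$ has an Azumaya maximal order.*
2. *There exist a finitely generated field extension $k/\mathbb C$, a smooth affine $k$-variety of dimension $n+1$, and an unramified division algebra of degree $n$ on it in which no maximal order is Azumaya. The same holds with "projective" in place of "affine".*

Part (1) is a standard general position argument, included to show that part (2) is sharp. The proof of (2) also gives smooth affine complex examples, of larger dimension, for every $n$. So purity for $\mathrm{PGL}_n$-torsors fails for every $n\ge2$, which proves [AW2, Conjecture 1.2] for these groups over $\mathbb C$.

For many degrees, including all primes, the bound $n+1$ is attained over $\mathbb C$ itself.

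**Theorem C.** *In each of the following cases there is a smooth projective complex variety $X$ of dimension $n+1$, and an unramified division algebra of degree $n$ on $X$, in which no maximal order is Azumaya.*

1. *$n=2$. Here $X$ is an abelian threefold.*
2. *$n=p^am$ is odd, with $p$ prime, $a\ge1$ and $1\le m<p$. Here $X$ is the quotient of an abelian variety by a free involution.*

Products with affine or projective spaces give examples in every larger dimension, since an Azumaya algebra on the product restricts to a slice. Thus Theorem C settles the dimensions left open in [AW1] and [AC], and lowers $2p+2$ to the optimal $p+1$. I do not determine whether dimension $n+1$ is attained over an algebraically closed field for the remaining degrees, such as $n=4$.

## 2. Proofs of Theorems A and B(1)

**Lemma 2.1.** *Let $U$ be a noetherian scheme, and let $Z\subset\mathbb A^m_U$ be closed. Suppose that $\dim\overline{\{u\}}+\dim Z_u<m$ whenever $Z_u\neq\emptyset$. Let $\Sigma\subset\Gamma(U,\mathcal O_U)$. Suppose that for every finite set of points of $U$, there are infinitely many elements of $\Sigma$ whose values at each of these points are pairwise distinct. Then some section $(a_1,\dots,a_m)\in\Sigma^m$ misses $Z$.*

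*Proof.* By the dimension inequality [Mat, Theorem 15.5], a component of $Z$ whose generic point lies over $u$ has dimension at most $\dim\overline{\{u\}}+\dim Z_u$. Hence $\dim Z<m$.

Let $t_1,\dots,t_m$ be the coordinates. By hypothesis we can choose $a_1\in\Sigma$ so that $t_1-a_1$ vanishes at no generic point of $Z$. Intersecting with $t_1=a_1$ lowers the dimension. After $m$ such steps the intersection is empty. ∎

### Proof of Theorem A

**Step 1: reduction to a normal local ring.** The product of an order with the normalization of $\mathcal O_X$ is again an order. So $X$ and its normalization $X'$ have the same maximal orders.

Some point of $X'$ above $x$ has codimension at least 3, and therefore has a generization $y$ of codimension exactly 3. An $\mathcal O_{X,x}$-linear isomorphism between stalks of maximal orders extends $K$-linearly to $A$, and so induces an isomorphism of their stalks at $y$. We may therefore assume that $X$ is normal and that $(R,\mathfrak m)=\mathcal O_{X,x}$ has dimension 3.

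Every order on $X$ lies in a maximal one, because all orders containing it lie in its dual for the reduced trace form, which is coherent. Moreover, every maximal $R$-order $\Gamma$ is the stalk of a maximal order on $X$. Indeed, extend $\Gamma$ to a coherent subsheaf $\mathcal L\subset A$, and enlarge the order $\{a:a\mathcal L\subset\mathcal L\}$ to a maximal one. Its stalk contains $\Gamma$, and hence equals $\Gamma$.

It now suffices to find infinitely many maximal $R$-orders that are pairwise non-isomorphic as modules. At most one of them is free.

**Step 2: two elements of an order.** As in [AC], we use a module defined by two elements. Fix a maximal $R$-order $\Lambda$ and an integer $N\ge1$. Let $U=\operatorname{Spec}R\setminus\{\mathfrak m\}$. We claim that there are $f,g\in\mathfrak m^N\Lambda$ such that
$$\varphi:\Lambda^2\to\Lambda,\qquad (a,b)\mapsto fa+gb,$$
is surjective on $U$.

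Choose an $R$-linear surjection $R^m\to\Lambda^2$, so that $\mathbb A^m_U$ parametrizes pairs $(f,g)$. Let $Z$ be the closed locus where $\varphi$ is not surjective.

Over a geometric point of $U$, surjectivity can be tested in the simple quotients $M_r$ of the fibre of $\Lambda$. In $M_r$ it fails when an $r\times2r$ matrix has rank less than $r$, a condition of codimension $r+1$. So $Z_u$ always has codimension at least 2. For the generic point $u$, it has codimension $\deg A+1\ge3$. The scheme $U$ has dimension 2, and its proper closed subsets have dimension at most 1. Thus the dimension hypothesis of Lemma 2.1 holds.

Take $\Sigma=\mathfrak m^N$. Given finitely many primes in $U$, choose $t\in\mathfrak m^N$ outside all of them. The powers of $t$ are pairwise distinct modulo each of these primes. Lemma 2.1 proves the claim.

**Step 3: a new maximal order.** Let $M=\ker\varphi$, a right $\Lambda$-module. Put $\Gamma_N=\operatorname{End}_\Lambda(M)$ and $P=\operatorname{Hom}_\Lambda(M,\Lambda)$. Since $M\otimes K\cong A$ as a right $A$-module, we may regard $\Gamma_N$ as an order in $A$. There is an exact sequence
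$$0\to\Gamma_N\to P^2\xrightarrow{\psi}P,\qquad \psi(u,v)=fu+gv,\tag{2.1}$$
and $\psi$ is split surjective at every point of $U$.

A presentation of $M$ exhibits $P$ as the kernel of a map between finite sums of copies of $\Lambda$. So $P$ is $R$-reflexive, and hence so is $\Gamma_N$. For $\mathfrak p\in U$ we have $M_{\mathfrak p}\oplus\Lambda_{\mathfrak p}\cong\Lambda_{\mathfrak p}^2$. Cancellation over the semilocal ring $\Lambda_{\mathfrak p}$ gives $M_{\mathfrak p}\cong\Lambda_{\mathfrak p}$, so $(\Gamma_N)_{\mathfrak p}\cong\Lambda_{\mathfrak p}$.

An order over a normal noetherian domain is maximal exactly when it is reflexive and maximal in codimension one [AG1, Theorem 1.5]. Hence $\Gamma_N$ is maximal.

**Step 4: distinguishing the orders.** Let $(S,\mathfrak n)$ be the normalization of a three-dimensional integral quotient of $\widehat R$. It is a complete normal local domain, and its punctured spectrum $V$ maps to $U$. For a finite $R$-module $E$, put
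$$E_S=(E\otimes_RS)^{\vee\vee},\qquad \lambda(E)=\operatorname{length}_S H^1(V,E_S).$$

This length is finite. Indeed, $S$ is finite over a complete regular local subring $S_0$. The module $E_S$ is reflexive over $S_0$, hence locally free on its punctured spectrum. By local duality, $H^1(V,E_S)=H^2_{\mathfrak n}(E_S)$ is dual to the finite length module $\operatorname{Ext}^1_{S_0}(E_S,S_0)$.

Since (2.1) is locally split on $U$, the sequence $0\to(\Gamma_N)_S\to P_S^2\to P_S\to0$ is exact on $V$. By reflexivity $H^0(V,P_S)=P_S$. Hence the cokernel of $P_S^2\to P_S$ embeds in $H^1(V,(\Gamma_N)_S)$.

The map $\psi$ lies in $\mathfrak m^N\operatorname{Hom}_R(P^2,P)$, so this cokernel surjects onto $P_S/\mathfrak n^NP_S$. The latter has length at least $N$, because $P_S$ is nonzero and torsion-free. Thus $N\le\lambda(\Gamma_N)<\infty$, and the $\Gamma_N$ fall into infinitely many isomorphism classes of $R$-modules. ∎

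### Proof of Theorem B(1)

Let $\alpha\in\operatorname{Br}(X)$ be the class of the algebra, and let $L$ be ample. There is an $\alpha$-twisted sheaf of rank $n$ at the generic point. Extend it to a coherent twisted sheaf on $X$. Since $X$ is regular and has both an ample line bundle and a nonzero twisted vector bundle, this sheaf has a finite resolution by twisted vector bundles. Summing the even terms and the odd terms gives twisted bundles $E_0,E_1$ of ranks $r+n$ and $r$.

For $j\gg0$, the ordinary vector bundle $\mathcal Hom(E_1,E_0\otimes L^j)$ is generated by finitely many global sections. In each geometric fibre the non-injective maps have codimension at least $n+1>\dim X$. Lemma 2.1, with $\Sigma$ the ground field, gives a map that is injective on every fibre. Its cokernel is a twisted vector bundle of rank $n$. ∎

## 3. Proof of Theorem B(2)

Following [AW1, AW2], we use a group $\mathrm{SL}_M/\mu_n$. We first find an obstruction in codimension $n+1$ on a Grassmannian. We then show that it survives on a generic complete intersection of dimension $n+1$.

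### 3.1. A congruence

Put $N=n(n+1)$ and $M=n^4$, so that $\gcd(N,M)=n$. Let $H=\mathrm{SL}_M$ and $G=H/\mu_n$. Let $Y=\operatorname{Gr}(N,\mathbb C^M)$, with tautological subbundle $S$ and quotient bundle $Q$.

An $H$-equivariant sheaf on a $G$-variety splits according to the *weights* in $\mathbb Z/n$ of the central subgroup $\mu_n$. The ring $K_0^H(Y)$ is the representation ring of $S(\mathrm{GL}_N\times\mathrm{GL}_{M-N})$. It is generated by the classes $\Lambda^iS$ and $\Lambda^iQ$, which have weight $i$.

Call a class in $H^*(Y,\mathbb Q)$ *decomposable* if it is a sum of products of classes of positive degree.

**Lemma 3.1.** *Let $f\in K_0^H(Y)$ have weight 1. Then $n$ divides $\operatorname{rk}f$. If $\operatorname{rk}f=n$, then $c_{n+1}(f)\in H^{2n+2}(Y,\mathbb Q)$ is not decomposable.*

*Proof.* Both $N$ and $M-N$ are at least $n+1$. So through degree $2n+2$, the ring $H^*(Y,\mathbb Q)$ is polynomial on $\operatorname{ch}_1(S),\dots,\operatorname{ch}_{n+1}(S)$. For $1\le k\le n+1$, define $D_k(f)$ by
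$$\operatorname{ch}_k(f)\equiv D_k(f)\operatorname{ch}_k(S)\quad\text{modulo decomposables}.$$
Then $D_k$ is additive and satisfies the Leibniz rule
$$D_k(fg)=\operatorname{rk}(f)D_k(g)+\operatorname{rk}(g)D_k(f).$$
The identity $\log\lambda_t=\sum_{j\ge1}(-1)^{j-1}\psi^jt^j/j$, relating exterior powers and Adams operations, gives
$$D_k(\Lambda^iS)=\sum_{j=1}^i(-1)^{j-1}j^{k-1}\binom N{i-j}.\tag{3.1}$$
The formula for $\Lambda^iQ$ has the opposite sign and $M-N$ in place of $N$. In particular, $D_k$ takes integer values.

For $k=1$ these values are $\binom{N-1}{i-1}$ and $-\binom{M-N-1}{i-1}$. So each generator $g=\Lambda^iS$ or $\Lambda^iQ$ satisfies $ND_1(g)\equiv i\operatorname{rk}g\pmod M$. Let $f$ be a monomial in the generators whose indices $i$ add up to $w\equiv1\pmod n$. The Leibniz rule gives
$$ND_1(f)\equiv w\operatorname{rk}f\pmod M.$$
Reducing modulo $n$ shows that $n\mid\operatorname{rk}f$. Reducing modulo $n^2$ then gives
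$$nD_1(f)\equiv\operatorname{rk}f\pmod{n^2}.\tag{3.2}$$

Now let $p$ be a prime dividing $n$. The binomial coefficients $\binom Nl$ and $\binom{M-N}l$ vanish modulo $p$ unless $p\mid l$. So (3.1) gives $D_k(g)\equiv i^{k-1}D_1(g)\pmod p$ for a generator $g$ of index $i$.

In the Leibniz expansion of $D_k(f)$, the term in which $D_k$ is applied to a given factor vanishes modulo $p$ unless all the other factors have index divisible by $p$. In that case the given factor has index congruent to $w\equiv1\pmod p$. Therefore
$$D_k(f)\equiv D_1(f)\pmod p.\tag{3.3}$$

By additivity, (3.2) and (3.3) hold for all $f$ of weight 1. If $\operatorname{rk}f=n$, they give $D_{n+1}(f)\equiv1\pmod p$, so $D_{n+1}(f)\neq0$. Finally, $c_{n+1}(f)\equiv(-1)^nn!\operatorname{ch}_{n+1}(f)$ modulo decomposables. ∎

### 3.2. The variety

We use the following part of Nori's connectivity theorem [No, Theorem 4].

> Let $Y$ be a smooth projective complex variety of dimension $d+c$ with an ample line bundle $L$, and let $a$ be sufficiently large. Let $T\to|L^a|^c$ be any smooth morphism of varieties, and let $Z_T\subset Y\times T$ be the corresponding family of complete intersections. Then $H^{2d}(Y\times T,\mathbb Q)\to H^{2d}(Z_T,\mathbb Q)$ is injective.

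Apply this to our Grassmannian, with $d=n+1$ and $L=\det Q$. The bundle $L$ is very ample and $G$-equivariant. Let $W$ be a faithful representation of $G$, and put
$$T_0=H^0(Y,L)\oplus H^0(Y,L^a)^{\oplus c}\oplus\operatorname{End}(W),$$
where $G$ acts on the last summand by left multiplication. Write its points as $(s_0,s_1,\dots,s_c,u)$. Define
$$Z=\{s_1=\dots=s_c=0\}\subset Y\times T_0,\qquad Z'=Z\cap\{s_0=0\},\qquad Z^\circ=Z\setminus Z'.$$
Both $Z$ and $Z'$ are $G$-equivariant vector bundles over $Y$. Also $Z'$ is a divisor in $Z$ of class $c_1(L)$.

The open subset of $T_0$ where $u$ is invertible is a $G$-torsor over a smooth variety. By Bertini's theorem, it contains a dense invariant open set $T$ with two properties:

* $B=T/G$ is affine.
* The fibres of $Z_T\to T$ are smooth and connected of dimension $n+1$, and are not contained in $Z'$.

By descent, $Z_T/G$ is smooth and projective over $B$, and $\mathcal X=Z^\circ_T/G$ is smooth and affine over $B$. Let $\overline X\supset X$ be their generic fibres. They are varieties of dimension $n+1$ over $k=\mathbb C(B)$.

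The algebra $\operatorname{End}(\mathbb C^M)\otimes\mathcal O$ descends to an Azumaya algebra on $Z_T/G$. Let $\alpha$ be its class. The $\alpha$-twisted sheaves on $\mathcal X$ are the $H$-equivariant sheaves of weight 1 on $Z_T^\circ$.

By homotopy invariance and localization in equivariant K-theory [Th], pullback from $K_0^H(Y)$ onto the Grothendieck group of $H$-equivariant coherent sheaves on $Z_T^\circ$ is surjective. It preserves weights. By Lemma 3.1, every coherent twisted sheaf therefore has rank divisible by $n$. The twisted bundles $S$ and $\mathbb C^M\otimes\mathcal O$ have ranks with greatest common divisor $n$. Hence $\alpha$ is generically represented by a division algebra $D$ of degree exactly $n$.

Suppose that $D$ has an Azumaya order on $X$. After shrinking $B$, we obtain an equivariant vector bundle $E$ of rank $n$ and weight 1 on $Z_T^\circ$. Its class is the pullback of some $f\in K_0^H(Y)$ of rank $n$ and weight 1.

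Since $c_{n+1}(E)=0$, the pullback of $c_{n+1}(f)$ to $CH^{n+1}(Z_T)$ is pushed forward from $CH^n(Z'_T)$. The map $CH^n(Y)\to CH^n(Z'_T)$ is surjective, because $Z'_T$ is open in a vector bundle over $Y$. So there is $z\in CH^n(Y)$ such that
$$c_{n+1}(f)-c_1(L)\,z$$
pulls back to zero on $Z_T$. By Nori's theorem, this class vanishes in $H^{2n+2}(Y,\mathbb Q)$. This contradicts Lemma 3.1.

Thus $D$ has no Azumaya order on $X$. It follows that it has none on the projective variety $\overline X$, and none on the smooth affine complex variety $\mathcal X$. ∎

## 4. The abelian threefold

### 4.1. A necessary condition

Let $X$ be a smooth projective complex variety, and identify $\mu_n$ with $\mathbb Z/n$. For $b\in H^2(X,\mathbb Z)$, let $\alpha_n(b)\in\operatorname{Br}(X)$ be the image of $b\bmod n$. By the Kummer sequence, the kernel of $H^2(X,\mathbb Z/n)\to\operatorname{Br}(X)$ is the image of $\operatorname{NS}(X)$.

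We call a class in $H^{\mathrm{even}}(X,\mathbb Q)$ *Hodge* if each of its homogeneous components is a Hodge class.

The following lemma is a form of the twisted Chern character of Huybrechts and Stellari [HS]. Hotchkiss [Ho] and de Jong and Perry [dJP] use such Hodge-theoretic conditions to bound the index. Here we use them to obstruct local freeness in rank equal to the index.

**Lemma 4.1.** *Suppose that $\alpha_n(b)$ is represented by an Azumaya algebra of degree $n$. Then there is a topological complex vector bundle $E$ of rank $n$ such that $c_1(E)\in b+\operatorname{NS}(X)$ and $\operatorname{ch}(E)\exp(-c_1(E)/n)$ is Hodge. In particular $\operatorname{ch}(E)\exp(-b/n)$ is Hodge.*

*Proof.* The class in $H^2(X,\mathbb Z/n)$ of the associated $\mathrm{PGL}_n$-torsor is, up to sign, the reduction of an element of $b+\operatorname{NS}(X)$. So the torsor is topologically the projectivization of a vector bundle $E$. After dualizing if necessary and twisting by a topological line bundle, we have $c_1(E)\in b+\operatorname{NS}(X)$.

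The bundle $E^{\otimes n}\otimes(\det E)^{-1}$ is associated with the algebraic torsor, so it is algebraic. Hence the $n$-th power of $\operatorname{ch}(E)\exp(-c_1(E)/n)$ is Hodge. Taking the $n$-th root by the binomial series proves the lemma. ∎

We also use the standard fact that on a torus the Chern character of every topological vector bundle is integral.

### 4.2. The Brauer class

Let $\Delta=\operatorname{diag}(1,1,2)$. For $\tau$ in the six-dimensional Siegel space $\mathfrak H_3$, put
$$X_\tau=\mathbb C^3/(\tau\mathbb Z^3+\Delta\mathbb Z^3).$$
Let $x_i,y_i$ be the basis of $H^1(X_\tau,\mathbb Z)$ dual to $\tau e_i,\Delta e_i$. Put
$$\omega_i=x_iy_i,\qquad\eta=\omega_1+\omega_2,\qquad\theta=\eta+2\omega_3.$$
Up to sign, $\theta$ is the polarization class. Define
$$b=x_1(y_1+x_2)+y_1y_2,\qquad\alpha=\alpha_2(b).$$

**Proposition 4.2.** *If $X_\tau$ has Picard number one, then $\alpha$ is not represented by an Azumaya algebra of degree 2. In particular $\alpha\ne0$.*

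*Proof.* We have $\operatorname{NS}(X_\tau)=\mathbb Z\theta$. By hard Lefschetz, the integral Hodge classes of degree 4 are the multiples of the indivisible class
$$\gamma=\theta^2/2=\omega_1\omega_2+2\eta\omega_3.$$

Suppose such an algebra exists, and take $E$ as in Lemma 4.1. Then $c_1(E)^2-4c_2(E)=k\gamma$ for some $k\in\mathbb Z$. This class is unchanged when $E$ is twisted by a topological line bundle. Since $\theta\equiv\eta\pmod2$, we may therefore assume that $c=c_1(E)$ is $b$ or $b+\eta$.

We compute $b^2=-2\omega_1\omega_2$, $b\eta=\omega_1\omega_2$ and $\eta^2=2\omega_1\omega_2$. So in both cases
$$c^2=\pm2\omega_1\omega_2,\qquad c^3=0,\qquad c\gamma=2v\,\omega_1\omega_2\omega_3\quad\text{with }v\in\{1,3\}.$$
The coefficient of $\omega_1\omega_2$ in the equation $c^2-4c_2(E)=k\gamma$ shows that $k\equiv2\pmod4$. Multiplying the same equation by $c$ gives $c\,c_2(E)=-(kv/2)\,\omega_1\omega_2\omega_3$. Hence
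$$\operatorname{ch}_3(E)=\frac{c^3-3c\,c_2(E)}6=\frac{kv}4\,\omega_1\omega_2\omega_3.$$
This class is not integral, a contradiction. ∎

### 4.3. The index

**Proposition 4.3.** *There is an analytic subset of $\mathfrak H_3$ of dimension at least 5 on which $\alpha$ has index at most 2 over $K=\mathbb C(X_\tau)$.*

*Proof.* A class $\chi\in H^1(X_\tau,\mathbb Z/2)$ defines an étale double cover, and hence a square class $u_\chi\in K^\times/K^{\times2}$. The class $\alpha_K$ is that of the biquaternion algebra
$$(u_{x_1},u_{y_1+x_2})\otimes(u_{y_1},u_{y_2}).$$
By Albert's theorem [La, III.4.8], an algebra $(s,t)\otimes(s',t')$ has index at most 2 if and only if the form $\langle s,t,-st,-s',-t',s't'\rangle$ is isotropic. As $-1$ is a square, our form is $\langle u_{\chi_1},\dots,u_{\chi_6}\rangle$, for six fixed classes $\chi_i$ in the span of $x_1,y_1,x_2,y_2$. We look for an isotropic vector among theta functions.

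View each $\chi$ as a character of the period lattice with values $\pm1$. For $j=1,2$, let $V_j(\chi)$ be the space of entire functions satisfying
$$f(z+\tau m+\Delta m')=\chi(\tau m+\Delta m')\exp\!\big(-j\pi i(m^t\tau m+2m^tz)\big)f(z)$$
for all $m,m'\in\mathbb Z^3$. Write
$$\vartheta[\varepsilon;\delta](z,\tau)=\sum_{l\in\mathbb Z^3+\varepsilon}\exp\!\big(\pi i\,l^t\tau l+2\pi i\,l^t(z+\delta)\big).$$
We use the classical bases of these spaces [BL, Chapters 3 and 8].

* The space $V_1(\chi_i)$ has basis $\vartheta[\varepsilon_i;\delta_i]$, $\vartheta[\varepsilon_i+e_3/2;\delta_i]$. Here $\varepsilon_i,\delta_i\in\{0,\frac12\}^2\times\{0\}$, because $\chi_i$ is trivial on $\tau e_3$ and $\Delta e_3$. Both functions have the *same* parity, namely $(-1)^{4\varepsilon_i^t\delta_i}$.
* The space $V_2(1)$ has basis $\vartheta[c;0](2z,2\tau)$, with $c\in(2\Delta)^{-1}\mathbb Z^3/\mathbb Z^3\cong\mathbb Z/2\times\mathbb Z/2\times\mathbb Z/4$. The involution $z\mapsto-z$ acts by $c\mapsto-c$. So the even subspace $V_2(1)^+$ has dimension $8+4=12$.

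The square of any $f_i\in V_1(\chi_i)$ therefore lies in $V_2(1)^+$. Consequently the equation
$$f_1^2+\dots+f_6^2=0,\qquad f_i\in V_1(\chi_i),\tag{4.1}$$
is a system of 12 homogeneous quadratic equations in 12 unknowns, with coefficients holomorphic in $\tau$. Its resultant $\rho(\tau)$ is a holomorphic function on $\mathfrak H_3$. It vanishes exactly when (4.1) has a nonzero solution.

The function $\rho$ has a zero. Take $\tau$ block diagonal, with blocks of sizes 2 and 1. Then
$$\vartheta[\varepsilon_i;\delta_i](z,\tau)=\vartheta_i(z_1,z_2)\,\vartheta(z_3),$$
where the last factor is independent of $i$, and the $\vartheta_i$ are genus two theta functions with half-integer characteristics. The six squares $\vartheta_i^2$ lie in the four-dimensional space of second order theta functions of genus two. So there is a nontrivial relation $\sum\lambda_i\vartheta_i^2=0$, and $f_i=\sqrt{\lambda_i}\,\vartheta[\varepsilon_i;\delta_i]$ solves (4.1). It follows that the set $\{\rho=0\}$ has dimension at least 5.

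Finally, let $(f_i)$ be a nonzero solution of (4.1) for some $\tau$. Choose nonzero $g_i\in V_1(\chi_i)$ and $g_0\in V_1(1)$. Then $f_i/g_i\in K$, and $(g_i/g_0)^2\in K$ represents $u_{\chi_i}$. The relation
$$\sum_i(g_i/g_0)^2(f_i/g_i)^2=0$$
shows that the Albert form is isotropic. ∎

### Proof of Theorem C(1)

We recall why the locus of Picard number at least 2 is a countable union of analytic subsets of dimension at most 4.

At a point of this locus, $X_\tau$ has a non-scalar rational endomorphism $u$ fixed by the Rosati involution. It is self-adjoint for the positive Hermitian form of the polarization. So its eigenspaces split $H_1(X_\tau,\mathbb R)$ into at least two mutually orthogonal symplectic subspaces, of dimensions $2g_i$ with $\sum g_i=3$. The polarized complex structures commuting with $u$ form a copy of $\prod\mathfrak H_{g_i}$, which has dimension at most $3+1=4$. There are only countably many rational matrices $u$.

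Hence the analytic set of Proposition 4.3 contains a point $\tau$ for which $X_\tau$ has Picard number one. There $\alpha$ is nonzero and has index at most 2, so $\alpha_K$ is the class of a quaternion division algebra. By Proposition 4.2, this algebra has no Azumaya order. ∎

## 5. Proof of Theorem C(2)

Let $n=p^am$ be as in the statement. Put
$$d=n+1=2e\ge4,\qquad r=e-1=(n-1)/2.$$
We construct a sequence of varieties indexed by the powers $N$ of $p$. We then show, by passing to a $p$-adic limit, that all but finitely many of them are examples.

### 5.1. Construction

Let $V$ be a rational vector space with basis $x_1,\dots,x_d$ and dual basis $x_i^*$. Put
$$y_1=nx_1^*,\qquad y_d=nx_d^*,\qquad y_i=x_i^*\quad(1<i<d),$$
and
$$\theta_N=\sum_{k=1}^eN^kx_{2k-1}x_{2k}\in\Lambda^2V.$$
Let $\mathfrak{sp}(\theta_N)\subset\mathfrak{gl}(V)$ be the annihilator of $\theta_N$.

Choose a complex structure $J$ on $V_{\mathbb R}$ in the Siegel space of $\theta_N$. It defines an abelian variety $Y_+$ of dimension $e$, polarized by $\theta_N$, with $H^1(Y_+,\mathbb Z)=\bigoplus\mathbb Zx_i$. The contragredient action of $J$ defines an isogenous abelian variety $Y_-$ with $H^1(Y_-,\mathbb Z)=\bigoplus\mathbb Zy_i$.

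Put $Y=Y_+\times Y_-$. Then $H^*(Y,\mathbb Q)=\Lambda(V\oplus V^*)$. The integral lattice is spanned by the monomials in the $x_i$ and $y_i$, and does not depend on $N$ or $J$.

We take $J$ very general. Then **every Hodge class on $Y$ is killed by $\mathfrak{sp}(\theta_N)$**. Indeed, a rational class of even degree is Hodge exactly when it is killed by $J$, acting as a derivation. There are countably many rational classes, so a class killed by a very general $J$ is killed by every $J$ in the Siegel space. These span a nonzero ideal of the simple Lie algebra $\mathfrak{sp}(\theta_N)_{\mathbb R}$, and hence span all of it.

Fix a point $t_0\in Y_+$ of order 2. The involution $\sigma(u,v)=(u+t_0,-v)$ acts freely on $Y$, with $\sigma^*x_i=x_i$ and $\sigma^*y_i=-y_i$. Let $\pi:Y\to X_N=Y/\sigma$ be the quotient. The variety $X_N$ is smooth and projective of dimension $n+1$. Define
$$b=x_1x_d+y_1y_d,\qquad \beta=e\,\pi_*b,\qquad \alpha=\alpha_n(\beta)\in\operatorname{Br}(X_N).$$
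Then $\pi^*\beta=(n+1)b$, so $\pi^*\alpha=\alpha_n(b)$. We also need the $\mathfrak{gl}(V)$-invariant class
$$\ell=\sum_ix_ix_i^*=\frac{x_1y_1+x_dy_d}{n}+\sum_{1<i<d}x_iy_i.$$
It is Hodge, and $\sigma^*\ell=-\ell$.

**Lemma 5.1.** *The class $\alpha$ has period and index $n$ over $\mathbb C(X_N)$.*

*Proof.* We have $n\ell\in\operatorname{NS}(Y)$ and
$$b+n\ell\equiv(x_1-y_d)(x_d+y_1)\pmod n.$$
So $\pi^*\alpha$ is generically the class of a symbol algebra of degree $n$. Hence the index of $\alpha$ divides $2n$. The index is odd because $n\alpha=0$, so it divides $n$.

The $\Lambda^2V$-component of any class in $\operatorname{NS}(Y)$ is $\mathfrak{sp}(\theta_N)$-invariant, hence a multiple of $\theta_N$. So its coefficient of $x_1x_d$ is zero. In $b$ this coefficient is 1. Therefore $\alpha_n(b)$ has order $n$, and so does $\alpha$. ∎

It remains to show that for large $N$ the class $\alpha$ is not represented by an Azumaya algebra of degree $n$. Suppose, for a contradiction, that it is so represented for infinitely many powers $N$ of $p$.

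### 5.2. Passage to the limit

For $h=\sum h_k$ with $h_k$ of degree $2k$, define the formal Chern class
$$c(h)=\exp\Big(\sum_{k\ge1}(-1)^{k-1}(k-1)!\,h_k\Big),$$
and let $c_d(h)$ be its component of top degree $2d$.

For each of our $N$, apply Lemma 4.1 on $X_N$, and set $h=\pi^*(\operatorname{ch}(E)\exp(-\beta/n))$. This class is killed by $\mathfrak{sp}(\theta_N)$, and has the following properties.

* **(i)** $h_0=n$ and $\sigma^*h=h$.
* **(ii)** $h\exp(b/n)$ is integral.
* **(iii)** $c_d(h)=0$.

Property (ii) holds because $h\exp(b/n)=\operatorname{ch}(\pi^*E)\exp(-b)$ is the Chern character of a bundle on a torus. For (iii), let $\xi_1,\dots,\xi_n$ be the Chern roots of $\pi^*E$. Then $c(h)=\prod_{i=1}^n(1+\xi_i-\pi^*\beta/n)$, and $d>n$.

By (ii), these classes $h$ lie in a fixed compact subset of $\Lambda(V\oplus V^*)\otimes\mathbb Q_p$. From now on, let $h$ denote the limit of a convergent subsequence with $N\to0$ in $\mathbb Z_p$. It satisfies (i)–(iii), with integrality understood over $\mathbb Z_p$.

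Let $E_{ij}\in\mathfrak{gl}(V)$ be the matrix unit sending $x_j$ to $x_i$. We claim that $E_{ij}h=0$ for all $i<j$. Write $j'$ for the partner of $j$ in the pairs $\{1,2\},\{3,4\},\dots$. Then
$$E_{ij}\theta_N=\pm N^{\lceil j/2\rceil}x_ix_{j'}.$$
If $i=j'$, this shows that $E_{ij}\in\mathfrak{sp}(\theta_N)$. Otherwise $\lceil i/2\rceil<\lceil j/2\rceil$, and for a suitable sign
$$E_{ij}\pm N^{\lceil j/2\rceil-\lceil i/2\rceil}E_{j'i'}\in\mathfrak{sp}(\theta_N).$$
These operators converge $p$-adically to $E_{ij}$, which proves the claim.

Thus $h$ is a sum of highest weight vectors for $\mathfrak{gl}(V)$. Consider $\mu=E_{11}-E_{dd}$. On a highest weight vector of weight $\lambda_1\ge\dots\ge\lambda_d$, it acts by $\lambda_1-\lambda_d\ge0$. Equality holds only if the vector is $\mathrm{SL}(V)$-invariant.

Replace $h$ by its component of $\mu$-weight zero, which is $\mathrm{SL}(V)$-invariant. This preserves all three properties:

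* (i) is preserved because $\mu$ commutes with $\sigma^*$.
* (ii) is preserved because the monomials are $\mu$-eigenvectors and $b$ has weight zero.
* (iii) is preserved because projection to weight zero is a ring homomorphism on the subalgebra of nonnegative weights.

By Schur's lemma applied to $\Lambda^iV\otimes\Lambda^jV^*$, the $\mathrm{SL}(V)$-invariants are spanned by the powers of $\ell$ together with $x=x_1\cdots x_d$ and $y=y_1\cdots y_d$. Using (i), we obtain
$$h=\sum_{j=0}^ea_j\frac{\ell^{2j}}{(2j)!}+sx+ty,\qquad a_0=n,\quad a_j,s,t\in\mathbb Q_p.\tag{5.1}$$

### 5.3. The contradiction

We first read off the consequences of (ii), using
$$\exp(b/n)=1+\frac{x_1x_d+y_1y_d}n-\frac{x_1y_1x_dy_d}{n^2}.$$
In $h\exp(b/n)$, the coefficients of $x\,y_1y_d$ and $y\,x_1x_d$ are $s/n$ and $t/n$. For $0\le j<e$, choose $I\subset\{2,\dots,d-1\}$ with $2j$ elements. The coefficient of $x_1y_1x_dy_d\prod_{i\in I}x_iy_i$ is $(a_{j+1}-a_j)/n^2$. Hence
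$$s,t\in n\mathbb Z_p,\qquad a_j\in n+n^2\mathbb Z_p\quad(0\le j\le e).\tag{5.2}$$

Define a power series modulo $T^{e+1}$ by
$$G(T)=\exp\Big(-\sum_{j=1}^e\frac{a_jT^j}{2j}\Big)=\sum_{j=0}^eg_jT^j.$$
We have $x\ell=y\ell=x^2=y^2=0$ and $\ell^d=\pm d!\,n^{-2}xy$. So (5.1) gives
$$c_d(h)=\Big(\pm\frac{d!}{n^2}\,g_e+(r!)^2st\Big)xy.\tag{5.3}$$
We show that the two summands have different $p$-adic valuations.

Since $e\le n<p^{2a}$, (5.2) gives $(a_j-n)/(2j)\in p\mathbb Z_p$ for $1\le j\le e$. As $p$ is odd, it follows that $G$ has coefficients in $\mathbb Z_p$ and that
$$G(T)\equiv(1-T)^{n/2}\pmod p.$$
Taking the coefficient of $T^r$ in $G(T)/(1-T)$, we find
$$g_0+\dots+g_r\equiv(-1)^r\binom{r-\frac12}{r}=(-4)^{-r}\binom{2r}r\pmod p.$$
Now
$$r=\frac{m-1}2\,p^a+\frac{p^a-1}2,$$
and $m<p$, so every base $p$ digit of $r$ is at most $(p-1)/2$. By Kummer's theorem on carries, $p\nmid\binom{2r}r$. Thus $g_0+\dots+g_r$ is a $p$-adic unit.

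Comparing coefficients of $T^e$ in $2TG'(T)=-G(T)\sum_{j\ge1}a_jT^j$ gives
$$(n+1)g_e=-\sum_{j=1}^ea_jg_{e-j}\equiv-n(g_0+\dots+g_r)\pmod{n^2\mathbb Z_p}.$$
Therefore $v_p(g_e)=v_p(n)$.

Since $d!=(n+1)\,n\,(2r)!$, the first summand in (5.3) has valuation $v_p((2r)!)$. This equals $2v_p(r!)$, because $p\nmid\binom{2r}r$. By (5.2), the second summand has valuation at least $2v_p(r!)+2a$. Hence $c_d(h)\ne0$, contradicting (iii).

So for every sufficiently large power $N$ of $p$, the degree $n$ division algebra given by Lemma 5.1 has no Azumaya order on $X_N$. ∎
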